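\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[top=3cm,bottom=3cm,left=3cm,right=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}
\numberwithin{theorem}{section}

\newcommand{\per}{\operatorname{per}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}

\title[Trimmed squares and noncounting classes]{Trimmed squares, complete rewriting, and noncounting classes of order two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brzozowski asked whether the classes of the congruence generated by $x^n=x^{n+1}$ on a finitely generated free monoid are regular. The only open case is $n=2$. We do not settle this case, but we reduce it to the exclusion of one kind of finite configuration. By trimming squares, we construct an explicit complete rewriting system whose rules are consequences of $x^2=x^3$ and whose classes are all star-free. It is decidable whether the class of a given word under this system is its full class modulo $x^2=x^3$. The two classes agree unless the word is divisible by a square of a very restricted shape, of which we know no example.
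\end{abstract}

\maketitle

\section*{Introduction}
A finite semigroup is aperiodic when it satisfies $x^n=x^{n+1}$ for some $n$, and by Sch\"utzenberger's theorem~\cite{Sch} such semigroups recognize exactly the star-free languages. Henckell's theorem on pointlike sets~\cite{Hen} describes what aperiodic semigroups can separate when $n$ may be as large as one likes. Van Gool and Steinberg~\cite{vGS} gave a short proof of it, with a bound on the separating semigroup. If $n$ is fixed in advance, then even the separation of two words is a hard question. Write $\sim_n$ for the congruence on $A^*$ generated by all pairs $(x^n,x^{n+1})$. Brzozowski's conjecture on noncounting classes~\cite{BCG,Brz} states that every $\sim_n$-class is regular. It implies that inequivalent words are separated by a finite monoid satisfying $x^n=x^{n+1}$, and hence that $\sim_n$ is decidable.

The case $n=1$ follows from the finiteness of finitely generated free bands. The conjecture was proved for $n\geq 5$ by de Luca and Varricchio~\cite{dLV} (see also McCammond~\cite{McC}), for $n\geq 4$ by do Lago~\cite{dL96}, and for $n\geq 3$ by Guba~\cite{Gub}; the survey~\cite{dLS} covers these results. For $n=2$, both the conjecture and the word problem are open, and the analogous statement for $x^2=x^{2+m}$ fails for large $m$~\cite{dL98}. Plyushchenko and Shur~\cite{PS} solved the word problem for $\sim_2$ over two letters when one of the two words is equivalent to an almost overlap-free word.

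One difficulty at $n=2$ is that a word can be pumped without containing the corresponding square. For instance,
\[ ababbaba \sim_2 (ababb)\,ababbaba, \]
although the left side is shorter than two periods. In Section~\ref{sec:trim}, we obtain such relations systematically by \emph{trimming} squares, and we assemble them into a complete rewriting system. It presents a congruence $\approx$ contained in $\sim_2$. In Section~\ref{sec:starfree}, we prove that every $\approx$-class is star-free, and that one can decide whether it is a $\sim_2$-class. In Section~\ref{sec:obstr}, we show that a minimal square with $y^2\not\approx y^3$ must be an \emph{obstruction}, in a sense defined there. So the $\sim_2$-class of every word that is not divisible by an obstruction is star-free.

This falls short of the conjecture, which would follow if there were no obstructions. We know of none, but we have not proved that none exists.

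The closest earlier work is that of do Lago~\cite{dL96}, which builds on~\cite{dLV}. Two ideas come from there: shortening the defining relations by cancelling letters at their ends, and asking that a shortened relation keep its period, which do Lago calls stability. He derives the conjecture from the stability of all shortened relations. We keep only the stable ones, so that Sections~\ref{sec:trim} and~\ref{sec:starfree} need no hypothesis, and we then determine how stability could fail for $n=2$. The example above is an instance of a reduction used in~\cite{PS}.

\section{Preliminaries}\label{sec:prelim}
Throughout, $A$ is a finite alphabet, and we write $\sim$ for $\sim_2$.

\subsubsection*{Periodic words}
Positions in a finite or bi-infinite word $W$ are the gaps between its letters, and $W[i,j]$ is the factor of length $j-i$ between positions $i$ and $j$. We identify an occurrence of a factor with its interval $[i,j]$. For a non-empty word $g$, let $\per(g)\leq |g|$ be its least period. Let $g^\Z$ be the bi-infinite extension of $g$ with period $\per(g)$, and let $g^+$ be the extension of $g$ by one such period. Note that $g$ is both a prefix and a suffix of $g^+$. The \emph{run} of an occurrence of $g$ is the largest interval that contains it and has period $\per(g)$. Two runs with the same period $p$ coincide as soon as they share $p$ letters. We write $\langle y\rangle$ for the bi-infinite word $\cdots yyy\cdots$, with a copy of $y$ at $[0,|y|]$.

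We use the following standard consequence of the theorem of Fine and Wilf~\cite{FW}.
\begin{fact}\label{fac:FW}
Let $y$ be primitive of length $n$. A factor of $\langle y\rangle$ with period $p<n$ has length less than $n+p$. Two occurrences in $\langle y\rangle$ of a word of length at least $n$ differ by a multiple of $n$.
\end{fact}

\subsubsection*{Rewriting}
A length-reducing rewriting system is \emph{complete} if every class of the congruence it generates contains exactly one irreducible word. The next fact is Newman's lemma; see~\cite{BO}.
\begin{fact}\label{fac:newman}
A length-reducing system is complete if any two words obtained in one step from the same word reduce to a common word.
\end{fact}

\section{Trimming}\label{sec:trim}
Let $\M$ be a set of non-empty words, called \emph{markers}. It determines the rules $h^+\to h$, for $h\in\M$, and we denote by $\approx_\M$ the congruence that they generate. Applying such a rule has the same effect as deleting any $\per(h)$ consecutive letters from the run in question.

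Let $[i,j]$ be an occurrence of a marker $h$ in $W$. It \emph{absorbs on the right} every letter of its run that lies after $j$, and it \emph{absorbs on the left} every letter of its run that lies before $i$. If $W$ is irreducible, then it absorbs fewer than $\per(h)$ letters on each side. A finite word is \emph{trim} if its last letter is not absorbed on the right and its first letter is not absorbed on the left.

To \emph{trim} a word, delete its last letter for as long as that letter is absorbed on the right, and then delete its first letter for as long as that letter is absorbed on the left. The result is trim, and it is non-empty if the original word was. The deleted suffix and prefix are the \emph{right wing} and the \emph{left wing}.

We call $\M$ \emph{admissible} if
\begin{enumerate}[label=(M\arabic*)]
\item every marker is trim;
\item whenever $g,h\in\M$ and $h^+$ is a factor of $g^\Z$, we have $\per(h)=\per(g)$.
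\end{enumerate}
In an admissible set, no marker is a proper factor of a marker with the same period, by (M1). Together with (M2), this shows that markers are irreducible. In the next five statements, $\M$ is admissible.

\begin{proposition}\label{prop:complete}
The system of rules $h^+\to h$, for $h\in\M$, is complete.
\end{proposition}
\begin{proof}
We apply Fact~\ref{fac:newman} to occurrences of $g^+$ and $h^+$ in the same word. Reductions at disjoint occurrences commute. If the two occurrences have the same period and the same run, then both reductions give the same word. By (M2), this covers the case where one occurrence contains the other.

In the remaining case, we may assume that the overlap $U$ is a suffix of $g^+$ and a prefix of $h^+$. If $|h|<|U|\leq|g|$, then $h$ absorbs the last letter of $g$, contradicting (M1). Dually, $|g|<|U|\leq|h|$ is impossible. If $|U|$ exceeds both $|g|$ and $|h|$, then $U$ contains both markers and has both periods. Hence $\per(g)=\per(h)$ and the runs coincide. Finally, if $|U|\leq\min(|g|,|h|)$, then each occurrence survives the reduction of the other, and the two reductions commute.
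\end{proof}

\begin{lemma}\label{lem:trim}
Let $W$ be a bi-infinite word with period $n$. Suppose that $W[i,j]$ is obtained from $W[i',j']$ by deleting absorbed end letters one at a time. Then there are words $u,v$ such that
\[ u\,W[i',j']\,v\approx_\M W[i,j] \quad\text{and}\quad u\,W[i',j'+n]\,v\approx_\M W[i,j+n].\]
\end{lemma}
\begin{proof}
By induction and symmetry, we may assume that $i'=i$ and $j'=j+1$. Let $h$ absorb the last letter of $W[i,j+1]$, and let $v$ consist of the next $\per(h)-1$ letters of the periodic continuation of its run. Then $W[i,j+1]\,v\to W[i,j]$. The word $W[i,j+1+n]$ ends with $W[i,j+1]$, so the same $v$ serves for it.
\end{proof}

\begin{lemma}\label{lem:nest}
Suppose that a marker $h$ absorbs on the right the last letter of an occurrence of a marker $h'$. Then $h$ starts before $h'$ and $\per(h')\leq\per(h)$, with equality only if the two runs coincide. The left-right dual also holds.
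\end{lemma}
\begin{proof}
If $h$ did not start before $h'$, then $h'$ would not be trim. So $h'$ lies in the run of $h$.
\end{proof}

If the right wing of a word is non-empty, then its first letter is absorbed by a marker that ends immediately before it. We call the longest such marker the \emph{anchor} of the right wing. The anchor of a non-empty left wing is defined dually, inside the word that remains after the right wing is deleted.

\begin{lemma}\label{lem:wing}
Let $f$ be the anchor of the right wing of an irreducible word, and let $p=\per(f)$. Any marker that absorbs a letter of this wing on the right starts no earlier than $f$. It has period at most $p$, with equality only if it has the same run as $f$. The wing has length at most $p(p-1)/2$. The dual statements hold for the left wing.
\end{lemma}
\begin{proof}
Such a marker cannot end before $f$ does, since it would then absorb the letter preceding the wing. If it ends where $f$ ends, then it is a suffix of $f$. If it ends later, then its last letter belongs to the wing, and we apply Lemma~\ref{lem:nest} and induction on its end position.

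For the length, take a letter of the wing, and among the markers that absorb it choose $h$ with the largest period. Suppose that the letter following the run of $h$ is still in the wing, and is absorbed by $h'$. Either $h'$ absorbs the chosen letter as well, or $h$ absorbs the last letter of $h'$. In both cases $\per(h')\leq\per(h)$, and equality would force the runs to coincide. Starting from the first letter of the wing, we therefore cover the wing using strictly decreasing periods. A marker of period $q$ accounts for at most $q-1$ letters.
\end{proof}

\begin{lemma}\label{lem:shorten}
Let $x$ be primitive, and suppose that $\langle x\rangle$ contains $h^+$ for a marker $h$ with $\per(h)<|x|$. Then there are words $u,z,v$ with $0<|z|<|x|$ such that $x^k\approx_\M uz^kv$ for all $k\geq2$.
\end{lemma}
\begin{proof}
Put $W=\langle x\rangle$, $n=|x|$ and $p=\per(h)$. Consider the translates of an occurrence of $h^+$ by multiples of $n$. They have length less than $n+p$, by Fact~\ref{fac:FW}. Consecutive translates share fewer than $|h|$ letters. Hence those that lie inside $x^k=W[0,kn]$ can be reduced one after another, from left to right.

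If a translate lies inside $[0,n]$, then $x\to z$ for some $z$, and we take $u$ and $v$ empty.

If a translate contains $[0,n]$, then $x$ has period $p$, so $x=uz=zv$ with $|u|=|v|=p$. Deleting $[in,in+p]$ for $1\leq i\leq k-2$ gives $x^k\approx_\M xz^{k-2}x=uz^kv$.

Otherwise, some translate $[r,q]$ satisfies $-n<r<0<q<n$. Choose $0\leq d\leq p$ with $[-d,p-d]\subseteq[r,q]$, and write $x=uzv$ with $|u|=p-d$ and $|v|=d$. Deleting $[in-d,in+p-d]$ for $1\leq i\leq k-1$ gives $x^k\approx_\M uz^kv$.
\end{proof}

We now construct the set of markers used in the rest of the paper. Let $\M_0:=\emptyset$, and suppose that $\M_{n-1}$ has been defined. For every primitive word $y$ of length $n$ such that $\langle y\rangle$ is $\M_{n-1}$-irreducible, trim $y^2$ with respect to $\M_{n-1}$. Call the result a \emph{candidate} if its least period is $n$. Obtain $\M_n$ from $\M_{n-1}$ by adding every candidate of this stage that has no other candidate of this stage as a factor. From now on, $\M:=\bigcup_n\M_n$, and $\approx$ denotes $\approx_\M$.

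For example, $abab$ and $baba$ belong to $\M_2$. For $y=babab$, each wing of $y^2$ consists of one letter, and trimming gives the word $ababbaba$ of the introduction.

\begin{proposition}\label{prop:construction}
The sets $\M_n$ and $\M$ are admissible, and each $\M_n$ is finite and computable. The congruence $\approx$ is contained in $\sim$. If $y^2$ trims to a candidate, then $y^2\approx y^3$.
\end{proposition}
\begin{proof}
Let $g$ be added at stage $n$. Any marker occurring in $g^\Z$ has period at most $n$. Condition (M2) holds because $g^\Z$ is $\M_{n-1}$-irreducible. No marker of period less than $n$ absorbs an end letter of $g$, because $g$ was obtained by trimming. No marker of period $n$ does so, by the minimality of $g$. This proves (M1). Finiteness and computability are clear.

Since $y^2\sim y^3$, Lemma~\ref{lem:trim} and induction on $n$ give $g\sim g^+$. Finally, if $y^2$ trims to a candidate, then $y^2$ contains a marker $h$ of period $|y|$. So $y^3$ contains $h^+$, and $y^3\to y^2$.
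\end{proof}

Only rules from $\M_{|w|}$ can apply to a word $w$. Thus $\approx$ is decidable, and each of its classes has a unique shortest word, namely the irreducible one.

\section{Star-free classes}\label{sec:starfree}
We say that $u$ \emph{divides} $w$ if $w\approx rut$ for some words $r,t$. We first bound the divisors of a word.

\begin{lemma}\label{lem:divisors}
Let $|w|=N$. Every irreducible divisor of $w$ has length at most $N^2+2N$.
\end{lemma}
\begin{proof}
We first show that a non-empty divisor $u$ that is irreducible and trim satisfies $\per(u)\leq N$ and $|u|\leq 3N$. By Proposition~\ref{prop:complete}, some word containing $u$ reduces to the irreducible form of $w$. We use induction on the number of steps, for all such $u$ at once. If there are no steps, then $|u|\leq N$.

Otherwise, let $h^+\to h$ be the first step. The occurrence of $u$ does not contain that of $h^+$. If it is not contained in it either, then the two share at most $|h|$ letters, because $u$ is trim. In that case $u$ survives the step, and the induction hypothesis applies. If $u$ lies inside $h^+$, then we apply the induction hypothesis to $h$, which is irreducible and trim and occurs in the next word. Since $|h|\leq2\per(h)$, we get $\per(u)\leq\per(h)\leq N$ and $|u|\leq|h^+|\leq3N$.

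Now let $v$ be any irreducible divisor of $w$. By the above, $v$ trims to a word of length at most $3N$, and every marker in $v$ has period at most $N$. By Lemma~\ref{lem:wing}, the two wings together have length at most $N(N-1)$.
\end{proof}

\begin{theorem}\label{thm:starfree}
For every word $w$, the $\approx$-class of $w$ is star-free, and an automaton for it can be computed from $w$. It is decidable whether this class equals the $\sim$-class of $w$.
\end{theorem}
\begin{proof}
Let $L$ be the $\approx$-class of $w$, and $N=|w|$. Take as states the irreducible words of length at most $N^2+2N$, together with a sink. A transition appends a letter and reduces, and it leads to the sink if the result is too long. The initial state is the empty word, and the final state is the irreducible form of $w$. Every prefix of a word of $L$ divides $w$. So, by Lemma~\ref{lem:divisors}, this automaton accepts $L$.

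By the same lemma, collapsing the non-divisors of $w$ to a zero turns $A^*/{\approx}$ into a finite monoid, and this monoid recognizes $L$. By Sch\"utzenberger's theorem, it remains to prove aperiodicity. That is, if all powers of $x$ divide $w$, then we need $x^k\approx x^{k+1}$ for large $k$. We use induction on $|x|$, and may assume that $x$ is primitive. Large powers of $x$ are reducible, so $\langle x\rangle$ contains some $h^+$. If $\per(h)=|x|$, then $x^{k+1}\to x^k$ for large $k$. If $\per(h)<|x|$, then Lemma~\ref{lem:shorten} gives $x^k\approx uz^kv$ for $k\geq 2$, and the induction hypothesis applies to $z$.

Finally, $L$ is contained in the $\sim$-class of $w$. The two are equal if, and only if, $L$ is a union of $\sim$-classes. This holds exactly when the syntactic monoid of $L$ satisfies $x^2=x^3$, which is decidable.
\end{proof}

\section{The congruence $x^2=x^3$}\label{sec:obstr}
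Let $y$ be a primitive word of length $n$ such that $\langle y\rangle$ is $\M_{n-1}$-irreducible, and let $g$ be the result of trimming $y^2$ with respect to $\M_{n-1}$. We call $y^2$ an \emph{obstruction} if $\per(g)<n$ and all of the following hold:
\begin{enumerate}[label=(\alph*)]
\item some anchor has length greater than $2(|g|-n)$;
\item if both wings are non-empty, then the left anchor and the translate of the right anchor by $-n$ do not have the same period and run in $\langle y\rangle$;
\item some anchor contains the midpoint of $y^2$ in its interior;
\item some anchor $h$ has $|h|<2\per(h)$, or some wing leaves the run of its anchor.
\end{enumerate}
Whether a given square is an obstruction is decidable. The example $y=babab$ satisfies none of (a)--(d). Condition (d) says that an obstruction involves at least three nested periods: that of $y$, that of an anchor, and that of a marker which trims the anchor or prolongs its wing.

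\begin{theorem}\label{thm:obstruction}
Suppose that $y^2\not\approx y^3$, while $x^2\approx x^3$ for every word $x$ such that $|x|<|y|$ and $x^2$ divides $y^2$. Then $y^2$ is an obstruction.
\end{theorem}
\begin{proof}
Put $n=|y|$ and $W=\langle y\rangle$. The hypothesis implies that $y$ is primitive and, by Lemma~\ref{lem:shorten}, that $W$ is $\M_{n-1}$-irreducible. Trimming, wings and anchors will refer to $\M_{n-1}$. Write the result of trimming $y^2=W[0,2n]$ as
\[ g=W[\alpha,\beta+n]. \]
By Proposition~\ref{prop:construction}, $g$ is not a candidate, so $\per(g)<n$.

Each wing has fewer than $n$ letters. Otherwise, every letter of $W$ would be absorbed, say on the right. By Lemma~\ref{lem:nest}, a marker of the largest period occurring in $W$ would then be preceded by another one in the same run, and so on without end, contradicting Fact~\ref{fac:FW}. Hence $0\leq\alpha<n$ and $0<\beta\leq n$.

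We translate the right wing and its anchor by $-n$. The wings are then $[0,\alpha]$ and $[\beta,n]$. When they exist, denote their anchors by
\[ e=[\alpha,\varepsilon],\quad q=\per(e), \qquad\text{and}\qquad f=[s,\beta],\quad p=\per(f).\]
From here on, we only use the conclusions of Lemma~\ref{lem:wing}, so the situation is left-right symmetric.

Let $c:=n-\per(g)$, so that $0<c<n$. Since $|g|\geq\per(g)$, we have $\alpha\leq\beta+c$. The periodicity of $g$ says that $W[\alpha,\beta+c]=W[\alpha+n-c,\beta+n]=W[\alpha-c,\beta]$. In other words, $W$ has period $c$ on
\[ R:=[\alpha-c,\beta+c]. \]
Let $V$ be the bi-infinite word of period $c$ that agrees with $W$ on $R$, and put $b:=V[\alpha-c,\beta]$. Note that $b$ is a prefix of $g$. The word $V[\alpha-c,\beta+c]$ is irreducible, because it is a factor of $W$ and every marker in it has period at most $c$. It is therefore the shortest word in its class, and
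\begin{equation}\label{eq:notequiv}
V[\alpha-c,\beta+c]\not\approx b.
\end{equation}
If $c\leq\beta-\alpha$, then $b$ contains a square $x^2$ with $|x|=c$. The hypothesis gives $x^2\approx x^3$, contradicting \eqref{eq:notequiv}. Thus $c>\beta-\alpha$. It follows that the interval
\[ \Theta:=[\max(\alpha,\beta,c),\ \min(n,\alpha+c,\beta+c)] \]
is non-empty.

\begin{claim}
Let $\theta\in\Theta$. Either $\theta>\beta$ and $s<\alpha-c$, or $\theta-c<\alpha$ and $\varepsilon>\beta+c$.
\end{claim}
\begin{proof}[Proof of Claim]
Suppose not. The interval $[\beta,\theta]$ lies in $R$ and in the right wing. By Lemma~\ref{lem:wing}, each of its letters is absorbed on the right by a marker that starts no earlier than $\alpha-c$. Similarly, $[\theta-c,\alpha]$ lies in $R$ and in the left wing, and each of its letters is absorbed on the left by a marker that ends no later than $\beta+c$. All of this takes place inside $R$, and therefore in $V$. Translating the second statement by $-c$, we see that the square $x^2:=V[\theta-2c,\theta]$ can be shortened to $b$ by deleting absorbed end letters.

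By Lemma~\ref{lem:trim}, there are $u,v$ with $ux^2v\approx b$ and $ux^3v\approx V[\alpha-c,\beta+c]$. The first relation shows that $x^2$ divides $y^2$. So $x^2\approx x^3$, contradicting \eqref{eq:notequiv}.
\end{proof}

By the claim, some anchor is not contained in $R$. It has length greater than $\beta-\alpha+c$, which exceeds $2(\beta-\alpha)=2(|g|-n)$. This proves (a).

We will twice use that the following situation is impossible:
\begin{equation}\label{eq:impossible}
\alpha\leq s+p,\qquad c<p,\qquad\text{and the run of $f$ reaches $\beta+c$.}
\end{equation}
Indeed, it would give $W[s+p-c,\beta]=W[s+p,\beta+c]=W[s,\beta+c-p]$, using first the period of $R$ and then that of the run. So $f$ would have the period $p-c<p$.\\[2mm]
\underline{Proof of (b).}\\[1mm]
Suppose that $e$ and $f$ have the same period and run. By the claim and symmetry, assume that $s<\alpha-c$. If $\alpha\geq s+p$, then $\varepsilon\geq\beta+p$, because $e$ is not a proper factor of $f$. The run would then contain $f^+$. So $\alpha<s+p$, and hence $c<p$. Since $\per(e)=p>c$, the marker $e$ is not contained in $R$. Thus the run reaches $\beta+c$, and \eqref{eq:impossible} holds, a contradiction.\\[2mm]
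\underline{Proof of (c).}\\[1mm]
We must show that $s<0$ or $\varepsilon>n$. Suppose not. By the claim and symmetry, assume that $0\leq s<\alpha$. Then the first letter of $f$ lies in the left wing. By Lemmas~\ref{lem:nest} and~\ref{lem:wing}, we have $\beta<\varepsilon$ and $p\leq q$, with equality only if $e$ and $f$ have the same run. Since $\varepsilon\leq n$, the last letter of $e$ lies in the right wing, and the same lemmas give $q\leq p$. This contradicts (b).\\[2mm]
\underline{Proof of (d).}\\[1mm]
Suppose that each anchor is twice as long as its period, and that each wing lies in the run of its anchor. By (c) and symmetry, assume that $s<0$. The run of $f$ contains $[s,n]$. So $s>-p$ by Fact~\ref{fac:FW}, and $\beta=s+2p>p$. Also $n<\beta+p$, as $W$ is $\M_{n-1}$-irreducible.\\[2mm]
\underline{Case 1. The left wing is empty, or $\varepsilon\leq n$.}\\[1mm]
We first show that $\alpha\leq s+p$. Otherwise, $e$ exists and lies in the run of $f$, so that $q\leq p$. In the periodic extension of this run, $e$ absorbs the first letter of the translate of $f$ by $p$. Lemma~\ref{lem:nest} then gives $p\leq q$, contradicting (b).

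If $e$ exists and $\varepsilon>\beta+c$, then $\beta+c<n<\beta+p$, and \eqref{eq:impossible} holds. Otherwise, the claim gives $s<\alpha-c$, so $c<p<\beta$. Since also $\alpha\leq s+p<\beta$, we have $\beta\in\Theta$. But both alternatives of the claim fail for $\theta=\beta$.\\[2mm]
\underline{Case 2. $\varepsilon>n$.}\\[1mm]
Both runs contain $[0,n]$, so $p\neq q$ by (b). This case is symmetric, so we may assume that $d:=q-p>0$. Let $E$ be the periodic extension of the run of $e$. Then
\[ E[p,n]=E[0,n-p]=E[p+d,n+d]. \]
So $E$ has period $d$ on an interval of length $(n-q)+2d$. Every factor of $E$ divides $e$, and hence $y^2$. If $n-q\geq d$, then $E$ contains a cube $x^3$ with $|x|=d$. This cube is reducible by hypothesis, contradicting (M2). Thus $n-q<d$, and
\[ \varepsilon-n\geq 2q-n>q-d=p. \]
By Fact~\ref{fac:FW}, $\varepsilon<n+q$. Therefore the word
\[ W[0,\varepsilon-n]=W[n,\varepsilon]=W[n-q,\varepsilon-q], \]
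which is longer than $p$, occurs in the run of $f$ at both $0$ and $n-q$. By Fact~\ref{fac:FW}, $p$ divides $n-q$. On the other hand, $y$ is a factor of $E$ with period $p$, so the same fact gives $0<n-q<p$. This contradiction proves (d).
\end{proof}

\begin{corollary}\label{cor:main}
Let $w$ be a word that is not divisible by any obstruction. Then its class modulo $x^2=x^3$ equals its $\approx$-class. In particular, this class is star-free, it has a unique shortest word, and an automaton for it can be computed. Moreover, a single finite monoid satisfying $x^2=x^3$ separates $w$ from every word that is not equivalent to it.

If no word over $A$ is an obstruction, then Brzozowski's conjecture for $n=2$ holds over $A$, and the rules $h^+\to h$, for $h\in\M$, solve the word problem.
\end{corollary}
\begin{proof}
If some square $y^2$ dividing $w$ had $y^2\not\approx y^3$, then a shortest one would be an obstruction, by Theorem~\ref{thm:obstruction}. So the $\approx$-class of $w$ is closed under replacing a factor $y^2$ by $y^3$ and conversely. Hence it is the $\sim$-class of $w$. The remaining assertions follow from Proposition~\ref{prop:complete} and Theorem~\ref{thm:starfree}, with the syntactic monoid of the class as the separating monoid.
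\end{proof}

\begin{thebibliography}{99}

\bibitem{BO} R.~V. Book and F.~Otto, \emph{String-rewriting systems}, Springer, New York, 1993.

\bibitem{Brz} J.~Brzozowski, \emph{Open problems about regular languages}, Formal Language Theory: Perspectives and Open Problems (R.~V. Book, ed.), Academic Press, New York, 1980, pp.~23--47.

\bibitem{BCG} J.~Brzozowski, K.~Culik, and A.~Gabrielian, \emph{Classification of noncounting events}, J. Comput. System Sci. \textbf{5} (1971), 41--53.

\bibitem{FW} N.~J. Fine and H.~S. Wilf, \emph{Uniqueness theorems for periodic functions}, Proc. Amer. Math. Soc. \textbf{16} (1965), 109--114.

\bibitem{vGS} S.~J. v.~Gool and B.~Steinberg, \emph{Merge decompositions, two-sided Krohn-Rhodes, and aperiodic pointlikes}, arXiv preprint, 2017.

\bibitem{Gub} V.~S. Guba, \emph{The word problem for the relatively free semigroup satisfying $T^m=T^{m+n}$ with $m\geq3$}, Internat. J. Algebra Comput. \textbf{3} (1993), 335--347.

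\bibitem{Hen} K.~Henckell, \emph{Pointlike sets: the finest aperiodic cover of a finite semigroup}, J. Pure Appl. Algebra \textbf{55} (1988), 85--126.

\bibitem{dL96} A.~P. do~Lago, \emph{On the Burnside semigroups $x^n=x^{n+m}$}, Internat. J. Algebra Comput. \textbf{6} (1996), 179--227.

\bibitem{dL98} A.~P. do~Lago, \emph{Maximal groups in free Burnside semigroups}, LATIN '98, Lecture Notes in Comput. Sci., vol.~1380, Springer, 1998.

\bibitem{dLS} A.~P. do~Lago and I.~Simon, \emph{Free Burnside semigroups}, RAIRO Theor. Inform. Appl. \textbf{35} (2001), 579--595.

\bibitem{dLV} A.~de~Luca and S.~Varricchio, \emph{On noncounting regular classes}, Theoret. Comput. Sci. \textbf{100} (1992), 67--104.

\bibitem{McC} J.~McCammond, \emph{The solution to the word problem for the relatively free semigroups satisfying $T^a=T^{a+b}$ with $a\geq6$}, Internat. J. Algebra Comput. \textbf{1} (1991), 1--32.

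\bibitem{PS} A.~N. Plyushchenko and A.~M. Shur, \emph{Almost overlap-free words and the word problem for the free Burnside semigroup satisfying $x^2=x^3$}, arXiv:1102.4315, 2011.

\bibitem{Sch} M.-P. Sch\"utzenberger, \emph{On finite monoids having only trivial subgroups}, Information and Control \textbf{8} (1965), 190--194.

\end{thebibliography}

\end{document}
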